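\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\IA}{\mathbb{A}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{A Local--Global Principle for Isogenies between K3 Surfaces}
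\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that two K3 surfaces over a number field are geometrically isogenous if their reductions are isogenous at a set of primes of density one. In contrast with abelian varieties, no smaller density is enough. For surfaces of odd Picard number much less is needed: after a fixed finite extension of the ground field, the rational Picard lattices of the reductions at any set of primes of positive density determine the isogeny class. As a byproduct, a K3 surface of Picard number one without real multiplication acquires an automorphism of infinite order at a set of primes of density one.
\end{abstract}

\section{Introduction}

Shafarevich called two complex K3 surfaces isogenous when their rational second cohomology groups are Hodge isometric. By Buskin \cite{Buskin} and Huybrechts \cite{Huy}, such an isometry always comes from an algebraic cycle. This led Yang \cite[Def.~1.1]{Yang} to a definition which makes sense in every characteristic.

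\begin{definition}
An \textit{isogeny} between K3 surfaces over an algebraically closed field $k$ is a correspondence with $\IQ$-coefficients which induces an isometry on $\ell$-adic $H^2$ for all $\ell \neq \mathrm{char}\,k$, and also on rational crystalline $H^2$ if $\mathrm{char}\,k > 0$.
\end{definition}

Yang, and later Bragg and Yang \cite{BY}, studied how to construct the surfaces isogenous to a given one in characteristic $p$. We ask how much the isogeny classes in the various characteristics $p$ remember about characteristic zero.

Let $X, Y$ be K3 surfaces over a number field $K \subset \IC$. We say that they are isogenous if $X_{\bar K}$ and $Y_{\bar K}$ are, or equivalently if $X_\IC$ and $Y_\IC$ are. For a prime $v$ of good reduction, write $X_{\bar v}$ for the geometric special fiber, and set
\[ \sI(X,Y) := \{ v : X_{\bar v} \text{ and } Y_{\bar v} \text{ are isogenous} \}. \]
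Our first result is a local--global principle.

\begin{theorem}\label{main}
The surfaces $X$ and $Y$ are isogenous if and only if $\sI(X,Y)$ has upper density $1$. On the other hand, for every $\varepsilon > 0$ there are a number field and non-isogenous K3 surfaces $X, Y$ over it such that $\sI(X,Y)$ has lower density greater than $1 - \varepsilon$.
\end{theorem}

For abelian varieties, statements of this kind go back to Faltings \cite{Faltings}. The closest one is due to Khare and Larsen \cite{KL}. They show that nonzero homomorphisms between the geometric reductions force a nonzero homomorphism over $\bar K$, once their density exceeds a constant less than $1$ which depends only on the dimension.

The new feature for K3 surfaces is that Frobenius eigenvalues cannot detect isogeny. They see the rational transcendental Hodge structure $T(X)$, but not its quadratic form, and surfaces with isomorphic Hodge structures need not be isogenous (cf.\ \cite{BSV}, \cite{FV}). How well the reductions detect the quadratic form depends on a parity. Let
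\[ E := \End_{\mathrm{Hdg}}\, T(X), \qquad m := \dim_E T(X). \]
The field $E$ is totally real or CM. We say that $X$ is of \textit{odd real type} if $E$ is totally real and $m$ is odd. Every K3 surface of odd geometric Picard number is of this type.

We call $K$ \textit{large} for $(X,Y)$ if the Galois action on $H^2(X_{\bar K}, \IQ_\ell(1)) \oplus H^2(Y_{\bar K}, \IQ_\ell(1))$ has connected Zariski closure for all $\ell$. By Serre \cite{SerreRibet}, this can be arranged by a finite extension.

\begin{theorem}\label{parity}
Suppose that $K$ is large and that $X, Y$ are not isogenous.
\begin{enumerate}[label=(\alph*)]
\item If $m$ is odd, or if the Hodge structures $T(X)$ and $T(Y)$ are not isomorphic, then $\sI(X,Y)$ has density $0$.
\item If $m$ is even, $E$ is a CM field and $T(X) \cong T(Y)$, then $\sI(X,Y)$ has positive lower density.
\end{enumerate}
\end{theorem}

For odd real type one can forget almost everything about the reductions, including their zeta functions. It is enough to keep the quadratic spaces $N_v(X) := \NS(X_{\bar v}) \otimes \IQ$.

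\begin{theorem}\label{picard}
Suppose that $K$ is large and that $X$ is of odd real type.
\begin{enumerate}[label=(\alph*)]
\item The set of $v$ with $\disc N_v(X) = \disc N_v(Y)$ in $\IQ^\times/\IQ^{\times 2}$ has density $1$ if $T(X) \cong T(Y)$ as Hodge structures, and density $0$ otherwise.
\item The set of $v$ for which $N_v(X)$ and $N_v(Y)$ are isometric has density $1$ if $X$ and $Y$ are isogenous, and density $0$ otherwise.
\end{enumerate}
\end{theorem}

For instance, if $X$ has Picard number one and $E = \IQ$, then its isogeny class is determined by a sequence of binary quadratic forms over $\IQ$. Charles \cite{Charles} determined the typical dimension of $N_v(X)$ and proved that, for odd real type, its discriminant takes at least two values. See \cite{Huang} for the densities of the possible dimensions. For Kummer surfaces of squares of non-CM elliptic curves, part (a) amounts to the theorem of Kulkarni, Patankar and Rajan on Frobenius fields \cite{KPR}.

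The method also gives the following.

\begin{theorem}\label{aut}
Let $X$ be a K3 surface over any number field, with geometric Picard number $1$ and $E = \IQ$. For $v$ in a set of density $1$, the surface $X_{\bar v}$ has no smooth rational curves and no genus one fibration, and it has an automorphism which acts on $\NS(X_{\bar v})$ with infinite order.
\end{theorem}

Our results fall short of a full classification. When $E$ is totally real, $m$ is even and $T(X) \cong T(Y)$, we show for non-isogenous $X, Y$ that $\sI(X,Y)$ has upper density less than $1$, but we cannot decide whether this density is positive (cf.\ Rmk~\ref{missing}). We also do not determine whether the sets of density $0$ above are finite.

\paragraph{Outline/Strategy of the Paper}
In Section 2, we attach to a Hodge isomorphism $T(X) \cong T(Y)$ a multiplier $a$, which is a square or a norm exactly when $X$ and $Y$ are isogenous. In Section 3, we recall the open image theorems on which the paper rests and reduce to the case $T(X) \cong T(Y)$.

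Section 4 contains the local arguments. An isogeny modulo $v$ forces $a$ to be a similarity factor of every Frobenius-stable piece of the transcendental cohomology of $X_{\bar v}$. For odd real type, Frobenius fixes a line, and this line produces an obstruction at $\ell$ with probability about $1/\ell$. We prove the theorems in Section 5 by sieving with these obstructions, in the manner of Serre \cite{SerreCheb}. Section 6 discusses the hypotheses.

\paragraph{Notations and Conventions}
\begin{itemize}
\item Densities are natural densities, with primes ordered by norm. We discard the finitely many primes at which fixed projective models of $X$ and $Y$ are not smooth, and the primes above $2$.
\item $H(X) := H^2(X_\IC, \IQ(1))$ carries the intersection form $\la -,- \ra$. It is the orthogonal sum of $N(X) := \NS(X_\IC) \otimes \IQ$ and $T(X)$. A subscript $\ell$ means $\otimes\, \IQ_\ell$.
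\item $\Gamma_K := \mathrm{Gal}(\bar K/K)$ acts on $H(X)_\ell$. For $v \nmid \ell$, a place of $\bar K$ above $v$ identifies $H(X)_\ell$ with $H^2(X_{\bar v}, \IQ_\ell(1))$ and gives a geometric Frobenius element $g_v$.
\item $\la c_1, \dots, c_r \ra$, with scalar entries, denotes a diagonal quadratic form. The Haar probability measure of a compact group is $\mu$.
\end{itemize}

\section{Preparations on Hodge Structures}

\paragraph{The Mumford--Tate Group}
Let $X$ be a complex projective K3 surface and write $T = T(X)$. Taking adjoints induces complex conjugation $e \mapsto \bar e$ on $E$. Let $F$ be its fixed field. There is a unique hermitian form $\Phi : T \times T \to E$ with $\mathrm{Tr}_{E/\IQ}\, \Phi = \la -,- \ra$; it is symmetric if $E = F$. Let $G = G_X$ be the Mumford--Tate group of $T$.

\begin{theorem}[Zarhin \cite{Zarhin}]\label{zarhin}
If $E = F$, then $G = \Res_{F/\IQ}\, \SO(T, \Phi)$. If $E$ is a CM field, then $G = \Res_{F/\IQ}\, \mathrm{U}(T, \Phi)$.
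\end{theorem}

In the first case $m \ge 3$ (cf.\ \cite[Lem.~3.2]{vG}). Over an algebraically closed field, $G$ is either a product of copies of $\SO_m$, each acting through its standard representation, or a product of copies of $\GL_m$, each acting through the standard representation and its dual. We will use two consequences.
\begin{itemize}
\item Every nonzero weight of a maximal torus on $T$ has multiplicity one.
\item The zero weight occurs in $T$ if and only if $X$ is of odd real type. It then occurs once in each standard representation.
\end{itemize}
For a finite place $\lambda$ of $F$, put $E_\lambda = E \otimes_F F_\lambda$ and $T_\lambda = T \otimes_F F_\lambda$. Then $T_\ell$ is the orthogonal sum of the $T_\lambda$ with $\lambda \mid \ell$.

\paragraph{Multipliers}
\begin{lemma}\label{multiplier}
Let $\iota : T(X) \to T(Y)$ be an isomorphism of Hodge structures. There is a unique $a \in F^\times$ with $\la \iota x, \iota y \ra = \la a x, y \ra$, and $a$ is totally positive. The surfaces $X$ and $Y$ are isogenous if and only if $a = e \bar e$ for some $e \in E$.
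\end{lemma}

\begin{proof}
The element $a = \iota^* \iota$ is a self-adjoint Hodge automorphism, so it lies in $F^\times$. Let $C$ act by $1$ on $T^{1,-1} \oplus T^{-1,1}$ and by $-1$ on $T^{0,0}$. On both $T(X)_\IR$ and $T(Y)_\IR$ the form $\la Cx, y \ra$ is positive definite. Hence all eigenvalues of $a$ are positive.

Every Hodge isomorphism $T(X) \to T(Y)$ has the form $\iota e^{-1}$ with $e \in E^\times$, and it is an isometry exactly when $a = e \bar e$. Since $H(X)$ and $H(Y)$ are isometric, Witt's theorem extends such an isometry to $H(X)$. The extension sends $N(X)$ to $N(Y)$, so it is a Hodge isometry. It is algebraic by \cite[Thm~1.1]{Buskin}.
\end{proof}

We call $a$ the \textit{multiplier} of $\iota$.

\begin{lemma}\label{specialize}
Let $R \subset \IC$ be a discrete valuation ring with perfect residue field of characteristic $p$. If two smooth projective families of K3 surfaces over $R$ have isogenous complex fibers, then they have isogenous geometric special fibers.
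\end{lemma}

\begin{proof}
The class of the isogeny is represented by a cycle over a finite extension of $\mathrm{Frac}\, R$. Specialize this cycle. Specialization is compatible with the $\ell$-adic and crystalline cycle classes, through smooth proper base change and the Berthelot--Ogus isomorphism (cf.\ \cite[Sect.~5.1]{Yang}).
\end{proof}

\section{Galois Images and Frobenius Elements}

Throughout Sections 3 and 4, $K$ is large for $(X,Y)$. Let $M \subset G_X \times G_Y$ be the Mumford--Tate group of $T(X) \oplus T(Y)$, and let $M^{\mathrm{sc}}$ be the simply connected cover of its derived group. For almost all $\ell$, the $\IZ_\ell$-points of these groups do not depend on the choice of integral models.

\subsection{Open Image Theorems}

\begin{theorem}\label{open}
\begin{enumerate}[label=(\alph*)]
\item The image of $\Gamma_K$ in $G(\IA_f)$ is open. In particular, $\Gamma_K$ surjects onto $\prod_{\ell > \ell_0} G(\IZ_\ell)$ for some $\ell_0$.
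\item For every $\ell$, the group $\Gamma_K$ acts on $H(X)_\ell \oplus H(Y)_\ell$ through an open subgroup of $M(\IQ_\ell)$.
\item For almost all $\ell$, this subgroup contains the image of $M^{\mathrm{sc}}(\IZ_\ell)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) is \cite[Thm~B]{CM}. The other parts combine known results as follows.

After a finite extension of $K$, the Kuga--Satake varieties $A_X$ and $A_Y$ are defined over $K$. The inclusions $T(X) \subset \End H^1(A_X)$ and $T(Y) \subset \End H^1(A_Y)$ then respect both Hodge structures and Galois actions (\cite{Deligne}, \cite{Andre}). The Mumford--Tate conjecture holds for K3 surfaces (\cite{Tankeev}, \cite{Andre}). It therefore holds for $A_X$, because the Mumford--Tate group of $A_X$ is an extension of $G_X$ by the homotheties, and these lie in the $\ell$-adic monodromy group \cite{Bog}. The same applies to $A_Y$. By Commelin \cite{Commelin}, the conjecture holds for $A = A_X \times A_Y$.

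Let $M_A$ be the Mumford--Tate group of $A$, which surjects onto $M$. By \cite[Thm~A]{CM}, the Galois image has finite index in $M_A(\IZ_\ell)$ for all $\ell$, and contains its commutator subgroup for almost all $\ell$. The first statement gives (b), since the original field is large. The second gives (c), since $M^{\mathrm{sc}} \to M$ lifts to $M_A$ and $M^{\mathrm{sc}}(\IZ_\ell)$ is topologically perfect for almost all $\ell$.
\end{proof}

We use Chebotarev's theorem in the following form. Suppose that $\Gamma_K$ surjects onto a profinite group $\sG$, with finitely many ramified primes, and let $Z \subset \sG$ be stable under conjugation. Then $\{v : g_v \in Z\}$ has upper density at most $\mu(Z)$ if $Z$ is closed, and lower density at least $\mu(Z)$ if $Z$ is open.

If $\sG$ is open in the $\IQ_\ell$-points of a connected algebraic group, every proper Zariski closed subset meets $\sG$ in a set of measure zero.

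Fix an integer $N > 0$ which is divisible by the order of every root of unity of degree at most $22^2$ over $\IQ$.

\begin{proposition}\label{hodgeiso}
If $\sI(X,Y)$ has positive upper density, then $T(X) \cong T(Y)$ as Hodge structures.
\end{proposition}

\begin{proof}
An isogeny between $X_{\bar v}$ and $Y_{\bar v}$ commutes with $g_v^n$ for some $n \ge 1$. So the eigenvalues $\alpha_i$ and $\beta_i$ of $g_v$ on $H(X)_\ell$ and $H(Y)_\ell$ can be numbered in such a way that each $\alpha_i/\beta_i$ is a root of unity. The eigenvalues are algebraic of degree at most $22$, so $\alpha_i^N = \beta_i^N$. Hence $g_v$ satisfies
\[ \mathrm{tr}(g^N \mid H(X)) = \mathrm{tr}(g^N \mid H(Y)). \]
By Thm~\ref{open}(b) and Chebotarev's theorem, this identity holds on all of $M$. The $N$th power map of the connected reductive group $M$ is dominant, so $H(X)$ and $H(Y)$ have the same character. They are therefore isomorphic as representations of $M$, and hence as Hodge structures.
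\end{proof}

\subsection{Regular Primes}

Let $s$ be the number of distinct weights of a maximal torus of $G$ on $H(X)$. The zero weight is among them, as $N(X) \neq 0$. We call $g \in G$ \textit{regular} if $g^N$ has $s$ distinct eigenvalues on $H(X)$. This is a nonempty Zariski open condition.

Distinct weights take distinct values on the semisimple part of a regular element. Every root is a difference of two weights, so no root takes the value $1$. Thus a regular element is semisimple, and its eigenspaces are the weight spaces of a maximal torus. Its fixed space is nondegenerate, and the isometry class of this space is locally constant on the regular elements of $G(\IQ_\ell)$.

We call $v$ \textit{regular} (for $X$) if $g_v$ is regular. This does not depend on the choice of $\ell$ with $v \nmid \ell$, because the characteristic polynomial of $g_v$ does not.

\begin{lemma}\label{regular}
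The primes $v$ which are regular and for which $X_{\bar v}$ is ordinary have density $1$. If $v$ is regular, then $g_v^n$ has the same eigenspaces as $g_v$ for all $n \ge 1$, and
\[ N_v(X)_\ell = N(X)_\ell \oplus T_\ell^{g_v}. \]
\end{lemma}

\begin{proof}
Regular primes have density $1$ by Chebotarev's theorem. If $v$ has degree one and $X_{\bar v}$ is not ordinary, then $\mathrm{tr}(g_v \mid H(X)_\ell)$ is an integer in $[-22, 22]$ (cf.\ \cite{BZ}). The trace is not constant on $G$, so these primes have density $0$.

Suppose that two distinct eigenvalues of $g_v$ have the same $n$th power. Then they have the same $N$th power, so $g_v^N$ has fewer than $s$ distinct eigenvalues and $v$ is not regular. The last assertion now follows from the Tate conjecture for K3 surfaces \cite{MP}.
\end{proof}

\begin{lemma}\label{tori}
Let $K'/K$ be a finite Galois extension. For each $\ell$ in a finite set, let $S_\ell \subset G_{\IQ_\ell}$ be a maximal torus. Then the regular primes $v$ which split completely in $K'$, and for which $g_v$ is $G(\IQ_\ell)$-conjugate into $S_\ell(\IQ_\ell)$ for each of these $\ell$, have positive lower density.
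\end{lemma}

\begin{proof}
Let $U_\ell$ be the set of conjugates of regular elements of $S_\ell(\IQ_\ell)$. It is open, because the conjugation map $G \times S_\ell \to G$ is submersive at regular elements. Its closure contains $1$. By Thm~\ref{open}(a), the set $\prod U_\ell$ meets the image of $\Gamma_{K'}$. Now apply Chebotarev's theorem to the image of $\Gamma_K$ in $\mathrm{Gal}(K'/K) \times \prod G(\IQ_\ell)$.
\end{proof}

\section{Local Invariants of Reductions}

In Sections 4.1 and 4.2 we fix a Hodge isomorphism with multiplier $a$, and use it to write $T(X) = T(Y) = T$. The forms of $X$ and $Y$ on $T$ are then $\Phi$ and $a\Phi$. By Thm~\ref{open}(b) the two Galois actions on $T_\ell$ agree. In particular, $X$ and $Y$ have the same regular primes and the same ordinary primes.

\subsection{An Obstruction}

\begin{lemma}\label{obstruction}
Let $v \in \sI(X,Y)$ be regular, and let $\lambda \mid \ell$ be a place of $F$ with $v \nmid \ell$. Let $W \subset T_\lambda$ be a $g_v$-stable $E_\lambda$-submodule with $W^{g_v} = 0$. Then $(W, \Phi)$ and $(W, a\Phi)$ are isometric over $E_\lambda$.
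\end{lemma}

\begin{proof}
An isogeny gives an isometry $u : H(Y)_\ell \to H(X)_\ell$ which commutes with some $g_v^n$. The space $W \otimes \bar\IQ_\ell$ is a sum of eigenlines of $g_v$ for eigenvalues other than $1$. Nonzero weights have multiplicity one. So by Lem.~\ref{regular}, each of these lines is a full eigenspace of $g_v^n$, in both $H(X)$ and $H(Y)$.

Hence $u$ and $E$ preserve each of these lines, and $u$ restricts to an $E$-linear automorphism of $W$. It satisfies $\la ux, uy \ra = \la ax, y \ra$. By $E$-linearity, $\Phi(ux, uy) = a\Phi(x,y)$.
\end{proof}

\subsection{Constructing Isogenies}

Suppose now that $E$ is a CM field. Let $\Sigma$ be the set of places of $F$ at which $a$ is not a local norm from $E$. It is a finite set, and it contains no real place because $a$ is totally positive.

If $g \in G(\IQ_\ell)$ is regular, its eigenvalues on $T_\ell$ are distinct. So $\IQ_\ell[g] \subset \End(T_\ell)$ is its own centralizer, and it contains $E \otimes \IQ_\ell$. Its self-adjoint part $\IQ_\ell[g + g^{-1}]$ is therefore a product of \'etale $F_\lambda$-algebras $A_\lambda(g)$, indexed by $\lambda \mid \ell$.

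\begin{proposition}\label{criterion}
Let $v$ be a regular ordinary prime whose residue characteristic $p$ splits completely in $E$. Suppose that, for every $\lambda \in \Sigma$, the algebra $A_\lambda(g_v)$ is a product of fields of even degree over $F_\lambda$. Then $v \in \sI(X,Y)$.
\end{proposition}

\begin{proof}
Fix an embedding $W(\bar\IF_p) \subset \IC$, and let $X^c$, $Y^c$ be the complex fibers of the canonical liftings. We use the following results of Nygaard \cite{Nygaard} and Yu \cite{Yu} (see also \cite{Taelman}).
\begin{itemize}
\item All line bundles of $X_{\bar v}$ extend to the canonical lifting.
\item There is a Hodge isometry $\pi$ of $H(X^c)$ whose $\ell$-adic realizations for $\ell \ne p$, and whose de Rham realization, are the Tate twisted Frobenius operators of the reduction.
\item The line $H^{2,0}$ is the part of highest slope. So $\pi$ acts on it by the unique eigenvalue of positive $p$-adic valuation.
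\end{itemize}

By Lem.~\ref{regular}, $N_v(X) = N(X)$. Hence $T(X^c)_\ell = T_\ell$ for $\ell \neq p$, with $\pi$ acting as $g_v$. As $T(X^c)$ is irreducible and $\pi$ has distinct eigenvalues on it, $L := \IQ(\pi)$ is a field and $\dim_L T(X^c) = 1$. It is a CM field, with totally real subfield $L^+ = \IQ(\pi + \pi^{-1})$.

The same holds for $Y^c$, with the same characteristic polynomial and the same eigenvalue on $H^{2,0}$. Therefore any $L$-linear isomorphism $j : T(X^c) \to T(Y^c)$ is a Hodge isomorphism. Let $b \in L^+$ be its multiplier. By Lem.~\ref{multiplier} and Lem.~\ref{specialize}, it suffices to show that $b$ is a norm from $L$. By Hasse's norm theorem, we may check this at each place $w$ of $L^+$.

\textit{Real places.} Here $b$ is a norm because it is totally positive.

\textit{Places above $\ell \neq p$.} The map $j$ differs from the identification $T(X^c)_\ell = T_\ell = T(Y^c)_\ell$ by a unit of $L \otimes \IQ_\ell$. So $b/a$ is a norm from $L \otimes \IQ_\ell$. Since $E$ contains an invertible anti-self-adjoint element, we have
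\begin{equation}\label{basechange}
L \otimes \IQ_\ell = (L^+ \otimes \IQ_\ell) \otimes_F E.
\end{equation}
The field $L^+_w$ is a factor of some $A_\lambda(g_v)$. By (\ref{basechange}), $a$ is a norm at $w$ if and only if $L_w^+$ splits the quaternion algebra $(E_\lambda/F_\lambda, a)$. If $\lambda \notin \Sigma$, this algebra is already split. If $\lambda \in \Sigma$, it is split by every extension of even degree.

\textit{Places above $p$.} Let $\tilde E$ be the Galois closure of $E$. If $\ell \neq p$ splits completely in $\tilde E$, then by (\ref{basechange}) every place of $L^+$ above $\ell$ splits in $L$. So almost all primes of degree one of $L^+ \tilde E$ split in $L \tilde E$, which forces $L \subset L^+ \tilde E$. As $p$ splits completely in $\tilde E$, every $w \mid p$ splits in $L$, and $b$ is a norm there.
\end{proof}

\subsection{Fixed Lines in Odd Orthogonal Groups}

Let $\ell > 200$, and let $\Lambda$ be a unimodular quadratic lattice over $\IZ_\ell$ of rank $m = 2k+1$, with $3 \le m \le 21$. Let $\Omega(\Lambda) \subset \SO(\Lambda)$ be the image of the spin group. It is the kernel of the spinor norm and has index $2$. It is generated by pro-$\ell$ subgroups, so it has no nontrivial quotient of order prime to $\ell$.

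Suppose that $g \in \SO(\Lambda)$ has a one-dimensional fixed space in $\Lambda/\ell\Lambda$. As $m$ is odd, $\Lambda^g$ has rank one. If $x$ generates it, then $q(g) := \la x, x \ra$ is well defined up to squares of units. Let $B_+$, $B_-$ and $B_0$ be the sets of such $g$ for which $q(g)$ is, respectively, a square unit, a nonsquare unit, and of valuation one.

\begin{lemma}\label{measure}
\begin{enumerate}[label=(\alph*)]
\item $\mu(B_0) \ge 1/(4\ell)$.
\item Each of $B_+$ and $B_-$ has relative measure at least $1/8$ in each coset of $\Omega(\Lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R = \IZ/\ell^e$ with $e = 1$ or $2$, and put $D = k(2k-1)$. The formula for the order of $\SO_{2k+1}(\IF_\ell)$ gives
\begin{equation}\label{order}
|\SO(\Lambda_R)| \le |R|^{D + 2k}.
\end{equation}

Fix a line $Rx \subset \Lambda_R$, with $x$ primitive. The skew-adjoint operators $A$ with $Ax = 0$ correspond to the alternating forms on $\Lambda_R/Rx$, so they form a free $R$-module of rank $D$. The product of the Pfaffian of this form with $\det(1 - A)$ is a polynomial of degree at most $2m$, and it is nonzero modulo $\ell$. So it takes a unit value on at least $(1 - 2m/\ell)|R|^D$ operators.

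For such $A$, the Cayley transform $g = (1+A)(1-A)^{-1}$ lies in $\SO(\Lambda_R)$ and determines $A$. Its fixed submodule is $\ker A = Rx$, and its fixed space modulo $\ell$ is a line. Thus each line is the fixed submodule of at least $(1 - 2m/\ell)|R|^D$ elements of this kind.

(a) Take $e = 2$. There are $(\ell^{2k} - 1)/(\ell - 1)$ isotropic lines modulo $\ell$. Each has $\ell^{2k}$ lifts, and since the quadric is smooth, exactly $\ell^{2k-1}$ of these are isotropic. So at least $\frac12 \ell^{4k-1}$ lines have a generator whose square has valuation one. By (\ref{order}), $\mu(B_0) \ge (1 - 2m/\ell)/(2\ell) \ge 1/(4\ell)$.

(b) Take $e = 1$. Each of the two square classes is taken by $\frac12 \ell^k(\ell^k \pm 1) \ge \frac14 \ell^{2k}$ anisotropic lines. For such a line, the elements constructed above lie in $\SO(x^\perp)$. This group has order at most $(1 + 1/\ell)\ell^D$, and the spinor norm is nontrivial on it because $\dim x^\perp \ge 2$. So each value of the spinor norm is taken by at least
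\[ \Big(1 - \frac{2m}{\ell}\Big)\ell^D - \frac12\Big(1 + \frac1\ell\Big)\ell^D \ge \frac14\, \ell^D \]
of these elements. By (\ref{order}), $B_\pm$ meets each coset in a set of measure at least $1/16$.
\end{proof}

When $X$ is of odd real type, we apply the lemma as follows. Fix an $\mathcal{O}_F$-lattice $\Lambda \subset T$. For almost all $\ell$, the prime $\ell$ is unramified in $F$, each $(\Lambda_\lambda, \Phi)$ with $\lambda \mid \ell$ is unimodular, and $G(\IZ_\ell) = \prod_{\lambda \mid \ell} \SO(\Lambda_\lambda)$.

Let $\lambda$ have degree one, and write $g = (h, g')$, where $h \in \SO(\Lambda_\lambda)$ and $g'$ collects the other components. If $g$ is regular and $h \in B_+ \cup B_- \cup B_0$, then
\begin{equation}\label{fixed}
H(X)_\ell^{\,g} \cong \la q(h) \ra \oplus V(g'),
\end{equation}
where the quadratic space $V(g')$ does not depend on $h$.

\section{Proofs of Theorems}

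If $X$ and $Y$ are isogenous, then by Lem.~\ref{specialize} the set $\sI(X,Y)$ contains all the primes under consideration. An isogeny and its transpose preserve divisor classes, so $N_v(X) \cong N_v(Y)$ for $v \in \sI(X,Y)$. We use both facts without further comment.

\subsection{Proof of Theorem~\ref{picard}}

\textit{Step 1: Discriminants when $T(X) \cong T(Y)$.} Let $a$ be the multiplier, let $v$ be regular and let $v \nmid \ell$. The orthogonal complements of $N_v(X)_\ell$ and $N_v(Y)_\ell$ are both equal to $(g_v - 1)T_\ell$, which is free of rank $m - 1$ over $F \otimes \IQ_\ell$. The discriminants of its two forms differ by $\mathrm{Nm}_{F/\IQ}(a)^{m-1}$, which is a square.

As $H(X)$ and $H(Y)$ are isometric, $\disc N_v(X)/\disc N_v(Y)$ is a square in $\IQ_\ell$ for all but one $\ell$. So it is a square in $\IQ$.

\medskip\noindent
\textit{Step 2: Discriminants when $T(X) \not\cong T(Y)$.} For each $\ell$ we define a quotient $\sG_\ell$ of $\Gamma_K$, and a function $\delta$ on its regular elements with values in $\IQ_\ell^\times/\IQ_\ell^{\times 2}$. There are two cases.

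If $Y$ is not of odd real type, then $N_v(Y) = N(Y)$ for all $v$ regular for $Y$. We let $\sG_\ell$ be the image of $\Gamma_K$ in $G_X(\IQ_\ell)$, and put $\delta(g) = \disc H(X)_\ell^{\,g} / \disc N(Y)$.

If $Y$ is of odd real type, then $G_X$ and $G_Y$ are $\IQ$-simple adjoint groups. By Goursat's lemma, $M$ is either $G_X \times G_Y$ or the graph of an isomorphism. All automorphisms of an odd special orthogonal group over $\IC$ are inner. So in the graph case both $T(X)_\IC$ and $T(Y)_\IC$ are the sum of the standard representations of the simple factors of $M_\IC$, and $T(X) \cong T(Y)$. Hence $M = G_X \times G_Y$. We let $\sG_\ell$ be the image of $\Gamma_K$ in $M(\IQ_\ell)$, call an element regular if both of its components are, and put $\delta(g) = \disc H(X)_\ell^{\,g} / \disc H(Y)_\ell^{\,g}$.

In both cases let $C_\ell \subset \sG_\ell$ be the set of regular elements with $\delta \neq 1$. It is open and stable under conjugation. By Lem.~\ref{regular}, up to a set of density $0$, a prime with equal discriminants has $g_v \notin C_\ell$.

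Let $\ell$ be large, with a place $\lambda$ of degree one above it. By Thm~\ref{open}(a) or (c), $\sG_\ell$ contains $\Omega(\Lambda_\lambda)$, acting trivially on all other components. By (\ref{fixed}), on each coset of $\Omega(\Lambda_\lambda)$ the function $\delta$ takes different constant values on the regular elements with $h \in B_+$ and on those with $h \in B_-$. So by Lem.~\ref{measure}(b), the union of $C_\ell$ with the null set of nonregular elements has relative measure at least $1/8$ in every coset.

Choose such primes $\ell_1 < \ell_2 < \cdots$, with places $\lambda_i \mid \ell_i$, so that $\ell_i$ does not divide the order of the profinite group $\sG_{\ell_j}$ for any $j < i$. This is possible because $\sG_{\ell_j}$ has an open pro-$\ell_j$ subgroup. Let $\sH_r$ be the image of $\Gamma_K$ in $\prod_{i \le r} \sG_{\ell_i}$. Let $Z_r \subset \sH_r$ be the closed set of elements whose $i$th component lies outside $C_{\ell_i}$ for all $i$.

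The kernel of $\sH_r \to \sH_{r-1}$ is a normal subgroup of $\sG_{\ell_r}$. The corresponding quotient of $\sG_{\ell_r}$ is also a quotient of $\sH_{r-1}$, so its order is prime to $\ell_r$. Hence the kernel contains $\Omega(\Lambda_{\lambda_r})$. Integrating over the cosets of this subgroup gives $\mu(Z_r) \le \frac78 \mu(Z_{r-1})$.

So the primes with equal discriminants have upper density at most $(7/8)^r$ for every $r$. This proves (a).

\medskip\noindent
\textit{Step 3: Isometry classes.} Suppose that $X$ and $Y$ are not isogenous. By Step 2 we may assume that $T(X) = T(Y) = T$. By Lem.~\ref{multiplier}, the multiplier $a$ is not a square in $F$.

Let $\mathcal{L}$ be the set of large primes $\ell$ which lie below a place $\lambda$ of degree one at which $a$ is a nonsquare unit. Chebotarev's theorem for $F(\sqrt a)/F$ shows that $\sum_{\ell \in \mathcal{L}} 1/\ell = \infty$. For $\ell \in \mathcal{L}$, let $C'_\ell \subset G(\IZ_\ell)$ be the open set of regular $g$ for which $H(X)_\ell^{\,g}$ and $H(Y)_\ell^{\,g}$ are not isometric.

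By (\ref{fixed}), the difference of these two spaces in the Witt group of $\IQ_\ell$ has the form
\[ \la q(h), -a\,q(h) \ra + c(g'). \]
The first term is $\la 1, -a \ra$ for $h \in B_+$ and $\la \ell, -a\ell \ra$ for $h \in B_0$. These two forms are not isometric, since $\ell$ is not a norm from the unramified extension $\IQ_\ell(\sqrt a)$. So for each $g'$, the difference is nonzero for all regular elements with $h \in B_+$, or for all those with $h \in B_0$. By Lem.~\ref{measure}, $\mu(C'_\ell) \ge 1/(4\ell)$.

By Thm~\ref{open}(a), the conditions at different $\ell$ are independent. So for every finite $\mathcal{L}' \subset \mathcal{L}$, the primes with $N_v(X) \cong N_v(Y)$ have upper density at most
\[ \prod_{\ell \in \mathcal{L}'} \Big(1 - \frac{1}{4\ell}\Big). \]
These products tend to $0$, which proves (b). \qed

\subsection{Proof of Theorem~\ref{parity}}

By Prop.~\ref{hodgeiso} we may assume that $T(X) = T(Y) = T$, with multiplier $a$.

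(a) Let $m$ be odd. If $E$ is totally real, apply Thm~\ref{picard}(b). If $E$ is a CM field, then $\Sigma$ is nonempty by Lem.~\ref{multiplier} and Hasse's norm theorem. Choose $\lambda \in \Sigma$, lying above $\ell$.

Suppose that $v \in \sI(X,Y)$ is regular and $v \nmid \ell$. Lem.~\ref{obstruction} applies to $W = T_\lambda$. Comparing determinants shows that $a^m$ is a norm from $E_\lambda$. As $m$ is odd, so is $a$, which is a contradiction. Hence $\sI(X,Y)$ has density $0$.

(b) Let $\lambda \in \Sigma$, so that $E_\lambda$ is a field. Write $T_\lambda$ as an orthogonal sum of hermitian planes. On such a plane, take an orthogonal basis $e_1, e_2$ and put $b_i = \Phi(e_i, e_i)$. For $t \in F_\lambda$ and $z \in E_\lambda$, the operator
\[ \theta e_1 = t e_1 + z b_1 e_2, \qquad \theta e_2 = \bar z b_2 e_1 - t e_2 \]
is self-adjoint, and $\theta^2 = t^2 + b_1 b_2 z \bar z$. A nondegenerate ternary form over $F_\lambda$ misses at most one square class. So we can choose $t, z$ such that $F_\lambda[\theta]$ is a quadratic field.

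The product of the algebras $E_\lambda[\theta]$, over all the planes, is a maximal commutative subalgebra of $\End(T_\lambda)$. Its unitary elements form a maximal torus $S_\lambda$ of $\mathrm{U}(T_\lambda)$. If $g$ is regular and its $\lambda$-component lies in $S_\lambda$, then that component generates this algebra. So $A_\lambda(g)$ is a product of quadratic fields.

Extend the $S_\lambda$ to maximal tori of $G_{\IQ_\ell}$ for the primes $\ell$ below $\Sigma$. Apply Lem.~\ref{tori} with $K'$ containing the Galois closure of $E$, and keep only the ordinary primes of degree one. This leaves a set of positive lower density, which lies in $\sI(X,Y)$ by Prop.~\ref{criterion}. \qed

\subsection{Proof of Theorem~\ref{main}}

\textit{The principle.} Suppose that $X$ and $Y$ are not isogenous. We show that the complement of $\sI(X,Y)$ has positive lower density. A set of positive lower density in a finite extension of $K$ lies above such a set in $K$, so we may assume that $K$ is large. By Prop.~\ref{hodgeiso} we may also assume that $T(X) = T(Y) = T$, with multiplier $a$.

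We first find a place $\lambda \mid \ell$ and a subspace $W \subset T_\lambda$ with $(W, \Phi) \not\cong (W, a\Phi)$.
\begin{itemize}
\item If $E$ is a CM field, take $\lambda \in \Sigma$ and let $W$ be a nondegenerate $E_\lambda$-line. Its similarity factors are the norms from $E_\lambda$.
\item If $E = F$, take a large $\lambda$ of degree one at which $a$ is a nonsquare unit. As $m \ge 3$, the space $T_\lambda$ contains the orthogonal sum of a hyperbolic plane and $\la c \ra$, for some unit $c$. So it contains a plane $W \cong \la \ell, c \ra$. This plane does not represent $ac$.
\end{itemize}

The group $\mathrm{U}(W)$, respectively $\SO(W)$, defines a subtorus of $G_{\IQ_\ell}$. Let $S_\ell$ be a maximal torus containing it. Then $S_\ell$ preserves $W$ and has only nonzero weights on it.

By Lem.~\ref{tori}, for a set of regular $v$ of positive lower density, $g_v$ preserves a $G(\IQ_\ell)$-translate of $W$ and has no nonzero fixed vector in it. By Lem.~\ref{obstruction}, none of these primes lies in $\sI(X,Y)$.

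\medskip\noindent
\textit{The examples.} Let $C_1$ be the elliptic curve $y^2 = x^3 - x$, and let $C_2$ be an elliptic curve over $\IQ$ without CM. Let $X$ be the Kummer surface of $C_1 \times C_2$. Then $T(X) = H^1(C_1) \otimes H^1(C_2)(1)$, so $E = \IQ(i)$ and $m = 2$. Choose a number field $K_0$ which is large for $(X,X)$, contains $i$, and over which the $2$-torsion of both curves is rational.

Let $r_1, r_2 \equiv 3 \bmod 4$ be distinct primes and put $a = r_1 r_2$. If they are large, then $\Gamma_{K_0}$ acts on $C_2[a]$ through all of $\GL_2(\IZ/a)$, by \cite{SerreOpen}. Let $K/K_0$ be the field of definition of a cyclic subgroup of order $a$, so that $\Gamma_K$ acts through the full upper triangular group. Let $C_2'$ be the quotient by this subgroup, and let $Y$ be the Kummer surface of $C_1 \times C_2'$.

The isogeny $C_2 \to C_2'$ induces a Galois equivariant Hodge isomorphism $T(X) \to T(Y)$ with multiplier $a$. Moreover $\Gamma_K$ acts trivially on $N(Y)$, so $K$ is large for $(X,Y)$. As $a \equiv 1 \bmod 4$, we have $\Sigma = \{r_1, r_2\}$. In particular, $X$ and $Y$ are not isogenous.

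Consider the regular ordinary primes $v$ of degree one at which Frobenius has distinct eigenvalues on both $C_2[r_1]$ and $C_2[r_2]$. They have density
\[ \Big(1 - \frac{1}{r_1 - 1}\Big)\Big(1 - \frac{1}{r_2 - 1}\Big). \]
For such $v$, the residue characteristic $p$ splits in $E$. Let $\alpha, \beta$ be Frobenius eigenvalues of $C_1, C_2$. Each $r_j$ is inert in $\IQ(\alpha) = E$, and splits in $\IQ(\beta)$ by Hensel's lemma. So it is inert in the real quadratic subfield $L^+$ of $\IQ(\alpha, \beta)$.

The eigenvalues of $g_v + g_v^{-1}$ on $T_{r_j}$ are $(\alpha\beta + \bar\alpha\bar\beta)/p \in L^+$ and its conjugate, and these are distinct because $v$ is regular. Hence $A_{r_j}(g_v) \cong L^+ \otimes \IQ_{r_j}$ is a quadratic field. By Prop.~\ref{criterion}, $v \in \sI(X,Y)$. It remains to let $r_1$ and $r_2$ tend to infinity. \qed

\subsection{Proof of Theorem~\ref{aut}}

Here $\dim T = 21$ and $G = \SO(T)$. The group $\Gamma_K$ acts trivially on $N(X) = \la 2d \ra$, where $d > 0$. The determinant of its action on $T_\ell$ is a character of order at most $2$, independent of $\ell$.

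Twist the action on $T_\ell$ by this character. The resulting representation takes values in $G(\IA_f)$. Its image is open, by Thm~\ref{open}(a) over a finite extension of $K$. The twist does not change the even powers of $g_v$, so the formula for $N_v(X)_\ell$ in Lem.~\ref{regular} holds for the twisted Frobenius. Thus $N_v(X)$ has dimension $2$ for regular $v$.

Let $\ell$ be a large prime modulo which $-d$ is not a square. If $v$ is regular and $g_v \in B_0$, then $N_v(X)_\ell \cong \la 2d, q \ra$ with $q$ of valuation one. This form is anisotropic, and the only units it represents are $2d$ times a square. So it does not represent $-2$.

The sum of $1/\ell$ over these primes diverges. By Lem.~\ref{measure}(a) and the sieve of Section 5.1, Step 3, the lattice $\NS(X_{\bar v})$ has rank $2$ and represents neither $0$ nor $-2$, for $v$ in a set of density $1$.

Such a surface has no smooth rational curve and no genus one fibration. Its nef cone is the closed positive cone, whose two boundary rays are irrational. By the cone theorem in odd characteristic \cite{LM}, the translates of one rational polyhedral subcone under $\mathrm{Aut}(X_{\bar v})$ cover the ample cone. So $\mathrm{Aut}(X_{\bar v})$ has infinite image in $\GL_2(\IZ)$, and this image contains an element of infinite order. \qed

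\section{Further Remarks}

\begin{remark}
By \cite{Huy}, isogenous complex K3 surfaces are linked by a chain of twisted derived equivalences and have isomorphic rational Chow motives. So under the hypotheses of Thm~\ref{picard}, both conclusions hold for $X_\IC$ and $Y_\IC$ as soon as $N_v(X) \cong N_v(Y)$ on a set of positive upper density.
\end{remark}

\begin{remark}
Thm~\ref{parity}(a) fails if $K$ is not large. Take two K3 surfaces over $\IQ$ of geometric Picard number $20$ with different CM fields. Both have supersingular reduction at almost all primes inert in the two fields, and any two supersingular K3 surfaces are isogenous (cf.\ \cite[Sect.~6]{Yang}).

The restriction on the type in Thm~\ref{picard} is also needed. If $K$ is large and neither surface is of odd real type, then $N_v(X) = N(X)$ and $N_v(Y) = N(Y)$ on a set of density $1$. These spaces do not determine the Hodge structures.
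\end{remark}

\begin{remark}\label{missing}
Thm~\ref{parity} omits the case where $E$ is totally real, $m$ is even and $T(X) \cong T(Y)$. We expect the density to be positive, for the following heuristic reason. At a large prime $\ell$, the obstruction of Lem.~\ref{obstruction} should require $1$ or $-1$ to be an eigenvalue of $g_v$ modulo $\lambda$ with multiplicity at least four. This event has probability $O(\ell^{-2})$, so the product of the local densities converges.

A proof would need a bound for the primes $v$ obstructed at some large $\ell$, uniformly for $\ell$ up to a power of the norm of $v$. We do not have such a bound.
\end{remark}

\end{document}
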